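# Higher nonabelian de Rham cohomology of open and singular varieties

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

**1. Introduction.** Principal questions; results; earlier work; plan of the paper.

**2. Flat bundles on singular varieties.** Conventions; resolutions; descent; quasi-unipotence.

**3. Logarithmic extension in families.** Comparison of cohomology; existence over a noetherian base.

**4. Logarithmic models.** Adapted resolutions; de Rham cohomology as an open substack of a logarithmic moduli stack.

**5. Irregular singularities.** Bundles split at infinity; a formally constant family which is not constant.

**6. Exponents.** Constructibility forces constant local monodromy; a transcendence argument.

**7. Geometricity results.** The criterion; examples; families and other formal categories; the Dolbeault case.

## 1. Introduction

The algebraic de Rham cohomology of a complex variety $X$ is finite dimensional, whether or not $X$ is smooth or compact. Its nonabelian counterpart is the $n$-stack
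$$\underline{Hom}(X_{DR},T),\qquad X_{DR}(Y)=X(Y^{\rm red}).$$
Here $T$ is a *connected very presentable* $n$-stack: $\pi_0(T)=\ast$, the group $G=\pi_1(T)$ is affine algebraic, and the higher homotopy groups are finite dimensional vector spaces. The role of finite dimensionality is played by *geometricity*, the analogue for $n$-stacks of Artin's algebraicity.

Simpson's main theorem [S1, 10.6.1] says that $\underline{Hom}(\mathcal F/\mathcal E,T)$ is locally geometric and very presentable when $\mathcal F\to\mathcal E$ is a projective morphism of smooth type between formal categories of smooth type. For de Rham cohomology this requires $X$ to be smooth and projective.

Two examples with $G=\mathbf G_m$ show that some hypothesis is needed.

- On $\mathbf A^1$, the connection $d+t\,dx$ is trivial modulo every power of $t$, but it is not trivial over $\mathbf C[[t]]$.
- On $\mathbf G_m$, the connections $d+a\,dx/x$ and $d+b\,dx/x$ are isomorphic exactly when $a-b\in\mathbf Z$, which is not a constructible condition.

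Neither phenomenon can occur in a locally geometric stack. We take up the following questions:

(A) for exactly which pairs $(X,T)$ is $\underline{Hom}(X_{DR},T)$ locally geometric?

(B) what happens in families?

(C) can projectivity also be weakened for Dolbeault cohomology?

Call a flat $G$-bundle on $X$ *quasi-unipotent* if its pullback to every smooth curve has regular singularities with rational exponents. The answer to (A) is that the two examples display the only obstructions, and that a single bad bundle is enough to produce one of them.

**Theorem** (7.1.1). *Let $X$ be any separated scheme of finite type over $\mathbf C$, and let $T$ be connected very presentable with $\pi_1(T)=G$. The following are equivalent:*

*(a) $\underline{Hom}(X_{DR},T)$ is locally geometric;*

*(b) it is geometric of finite type, and very presentable;*

*(c) every flat $G$-bundle on $X$ is quasi-unipotent.*

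Condition (c) holds for every $G$ if $X$ is proper, with arbitrary singularities. It also holds if $X$ is the complement of a subset of codimension at least two in a proper variety, for instance the smooth locus of a normal projective variety. It holds for every $X$ if and only if $G^0$ is unipotent.

For (B), a morphism $X\to S$ has a geometric Gauss-Manin connection over the strata of some stratification if and only if its fibers satisfy (c). This is part of Theorem 7.3.1, which extends Simpson's theorem to a class of formal categories that need be neither projective nor of smooth type. The answer to (C) is no (Proposition 7.4.1).

We keep Simpson's connected coefficients throughout, and we work over $\mathbf C$.

*Earlier work.* The general algebraicity theorems for mapping stacks of Hall and Rydh [HR] and of Halpern-Leistner and Preygel [HLP] assume that the source is proper, or formally proper. Pantev and Toën [PT] study flat bundles on open smooth varieties. They point out that the moduli stack is not representable in general, and they recover representability by fixing data on a formal boundary. Moduli of logarithmic connections are due to Nitsure [N] and Simpson [S2]. Simplicial resolutions are used for degree one nonabelian cohomology in [S3].

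Our proof that (c) implies (b) rests on Deligne's canonical extension [D1] and on Simpson's theorem. For the converse we use three further ideas from elsewhere:

- the good formal structures of Kedlaya and Mochizuki;
- a formal version of Mochizuki's rescaling of irregular values [Mo, §4.5], with lattices built as in Malgrange [Mal];
- Brieskorn's use of the Gelfond-Schneider theorem [B].

The plan is as follows. In §2 we set up descent for flat bundles. In §§3–4 we construct a logarithmic model for $\underline{Hom}(X_{DR},T)$ under hypothesis (c). In §§5–6 we show that irregular singularities and irrational exponents each obstruct geometricity. The results are assembled in §7.

## 2. Flat bundles on singular varieties

### 2.1 Conventions

A *variety* is a separated scheme of finite type over $\mathbf C$. Stacks live on the étale site of noetherian $\mathbf C$-schemes. As in [S1], a *geometric* stack is an Artin $n$-stack which is of finite type together with its iterated diagonals. A *locally geometric* stack is a union of geometric open substacks.

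Fix $T$ and $G$ as above, and a faithful representation $V$ of $G$. The vector bundle associated to a $G$-torsor $P$ and a representation $V'$ is written $P(V')$. All connections are integrable.

**2.1.1 Theorem** (Simpson [S1, 10.5.2, 10.6.1]). *Let $\mathcal F\to\mathcal E$ be a projective morphism of smooth type between formal categories of smooth type. Then $\underline{Hom}(\mathcal F/\mathcal E,T)\to\mathcal E$ is locally geometric and very presentable.*

The proof there also shows that the map to $\underline{Hom}(\mathcal F/\mathcal E,BG)$ is geometric, in particular of finite type. Geometric very presentable stacks are closed under finite limits [S1, 7.1.2].

**2.1.2** Let $\mathcal A\to\mathcal B$ be a morphism of stacks and $P$ a $G$-torsor on $\mathcal B$. Suppose that $H^*(\mathcal B,P(V'))\to H^*(\mathcal A,P(V'))$ is bijective for every representation $V'$. Then the spaces of lifts of $P$ to $T$ over $\mathcal B$ and over $\mathcal A$ are equivalent.

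This follows by induction on the Postnikov tower, since $\tau_{\le i}T\to\tau_{\le i-1}T$ is a pullback of the zero section of $K(\pi_i(T)/BG,i+1)$.

### 2.2 Resolutions

A *pair* $(\overline Y,D)$ over $S$ is a smooth projective $S$-scheme with a relative strict normal crossings divisor. Its *interior* is $j:Y=\overline Y-D\hookrightarrow\overline Y$. Morphisms of pairs are required to carry interior to interior.

For $S$ a smooth variety, let $Y^{\log}\to S_{DR}$ be the formal category $\overline Y_{DR}(\log D)$ of [S1, §§9.4–9.5]. It is projective of smooth type over $S_{DR}$. It is functorial in the pair, because local equations of $D$ pull back to monomials times units. Its vector bundles are logarithmic connections, and their cohomology is computed by the logarithmic de Rham complex [S1, §8.3].

A *resolution* of $X\to S$ is a simplicial pair $(\overline X_\bullet,D_\bullet)$ over $S$ whose interior is a proper hypercover of $X$. Since $T$ is $n$-truncated, totalizations over $X_\bullet$ will be finite limits involving only the terms of degree at most $n+2$. We require only these terms to be pairs.

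**2.2.1** Over a field of characteristic zero the following hold.

(i) Every variety receives a proper surjection from the interior of a pair. Any such surjection is the degree zero term of a resolution [D2, §§6.2, 8.3].

(ii) Given a pair and an integer $N$, there is a morphism of pairs $g$ to it, proper and surjective on interiors, such that $g^*D_i$ is divisible by $N$ for every component $D_i$. To construct it, adjoin $N$-th roots of local equations of the $D_i$ on a finite open cover, normalize, and resolve.

### 2.3 Descent

**2.3.1 Lemma.** *If $X_\bullet\to X$ is a proper hypercover over $S$, then*
$$\underline{Hom}(X_{DR}/S_{DR},T)\cong{\rm Tot}\ \underline{Hom}(X_{\bullet,DR}/S_{DR},T).$$

*Proof:* Quasicoherent complexes on de Rham stacks satisfy descent for proper surjections [GR, §§1.3, 2.4, 3.2]. Let $Z\to S_{DR}$ be affine noetherian. Tensoring with the dualizable category $QCoh(Z)$ gives descent for $X_{DR}\times Z$. The stack $X_{DR}\times_{S_{DR}}Z$ is a formal completion of this one, so its complexes are those with support in a given closed subset. Descent therefore holds for it too.

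Descent respects tensor products, so perfect complexes descend. Whether a perfect complex is a vector bundle can be tested on geometric points, as can exactness of a sequence of vector bundles. Thus vector bundles descend. So do $G$-torsors, viewed as exact tensor functors on ${\rm Rep}(G)$.

These sheaves are truncated, and the cohomology of a vector bundle lies in degrees $\ge0$. Descent therefore extends to hypercovers. Now apply 2.1.2. $\square$

A *flat $G$-bundle* on $X$ is a $G$-torsor on $X_{DR}$. By the lemma, it amounts to a $G$-torsor with connection on the smooth variety $X_0$, with a descent datum. In particular a family of flat $G$-bundles is given by finitely many algebraic data.

### 2.4 Quasi-unipotence

A flat $G$-bundle $P$ is *regular* if the pullback of $P(V)$ to every smooth curve has regular singularities at infinity. Its *exponents* are the eigenvalues of the residues on these curves, taken modulo $\mathbf Z$. It is *quasi-unipotent* if it is regular with rational exponents, and *unipotent* if it is regular with integral exponents.

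These properties are stable under subquotients, extensions and tensor operations, so they do not depend on $V$. Regularity and quasi-unipotence can be tested after a proper surjection. On the interior of a pair, all three can be tested along the components of $D$ [D1, II.4, II.5].

**2.4.1** The three properties make sense over any algebraically closed field of characteristic zero, and they are invariant under field extension.

If one of them holds for all flat $G$-bundles on the closed fibers of a morphism of varieties $X\to S$, then it holds on all geometric fibers. The same is true for the pullbacks of these bundles to $X_0$. Indeed, $X\to S$ and $G$ are defined over a countable field $k_0$. A bundle on a geometric fiber is defined over a countable extension of $k_0$, and this extension embeds in $\mathbf C$ over $k_0$.

**2.4.2** Let $X$ be connected, with base point $x$. A *framed* bundle is one trivialized at $x$. Monodromy is a bijection from isomorphism classes of framed regular flat $G$-bundles to the points of the affine variety
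$$R_B={\rm Hom}(\pi_1(X^{\rm an},x),G).$$
This is Deligne's theorem [D1, II.5.9] on each $X_q$, combined with 2.3.1 and proper descent for local systems.

Monodromy varies holomorphically in algebraic families. An exponent $a$ corresponds to an eigenvalue $e^{-2\pi ia}$ of the local monodromy.

## 3. Logarithmic extension in families

In this section $(\overline Y,D)$ is a pair over a noetherian $\mathbf C$-algebra $R$, and connections are relative to $R$.

### 3.1 Comparison of cohomology

**3.1.1 Lemma.** *Let $\overline E$ be a vector bundle with a logarithmic connection whose residues are nilpotent, and let $E=j^*\overline E$. Then*
$$\overline E\otimes\Omega^\bullet(\log D)\to j_*(E\otimes\Omega^\bullet_Y)$$
*is a quasi-isomorphism. In particular, restriction to $Y$ is fully faithful on such bundles, locally on $\overline Y$.*

*Proof:* This is Deligne's argument. Raise the allowed order of pole along one component $D_i=\{x_i=0\}$ at a time. On the quotient complex of order $k\ge1$, contraction with $x_i\partial_i$ is a homotopy from $0$ to the automorphism ${\rm Res}_i-k$. So the quotient is acyclic. For the last assertion, take $H^0$ of a Hom bundle. $\square$

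### 3.2 Existence

**3.2.1 Proposition.** *Let $E$ be a vector bundle with connection on $Y$ which is unipotent on every geometric fiber. Then $E$ extends to a vector bundle on $\overline Y$ with a logarithmic connection whose residues are nilpotent.*

*Proof:* By 3.1.1 the question is local. Take an affine open $\overline U$ with étale coordinates $x_1,\dots,x_d$, in which $D$ is given by $x=x_1\cdots x_a=0$. Let $U$ be its interior.

**Step 1: a coherent extension.** Embed $R$ in a finite product $Q$ of artinian local rings with algebraically closed residue fields. Over each factor, the affine pair is a trivial deformation of its closed fiber. Viewed over a coefficient field, $E_Q$ is then an iterated extension of unipotent connections. It therefore has Deligne's canonical extension $\overline E_Q$, which is a $Q$-module by functoriality. Put
$$\overline E=E\cap\overline E_Q\subset E_Q.$$
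This module is stable under logarithmic vector fields, and $\overline E[1/x]=E$.

Write $E$ as a direct summand of $\mathcal O(U)^m$. Then $\overline E_Q\subset x^{-c}\mathcal O(\overline U_Q)^m$ for some $c$. Since $\mathcal O(U)/x^{-c}\mathcal O(\overline U)$ is $R$-flat, we get $\overline E\subset x^{-c}\mathcal O(\overline U)^m$. So $\overline E$ is finitely generated.

The map $\overline E/x_i\overline E\to\overline E_Q/x_i\overline E_Q$ is injective. Hence $\theta_i=\nabla_{x_i\partial_i}$ is nilpotent on $\overline E/x_i\overline E$.

**Step 2: local freeness.** Complete along $x_1=\dots=x_a=0$. We get a finite module $\widehat E$ over a ring $A[[x_1,\dots,x_a]]$, with commuting $A$-linear operators $\theta_i$.

Let $I=(x_1,\dots,x_a)$. The quotient $I^k\widehat E/I^{k+1}\widehat E$ is the sum of the images of $x^\alpha\widehat E$ for $|\alpha|=k$. On the image indexed by $\alpha$, each $\theta_i-\alpha_i$ is nilpotent. Thus $\widehat E$ is the product of its generalized eigenspaces $E_\alpha$, with
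$$E_0\cong\widehat E/I\widehat E,\qquad E_\alpha=x^\alpha E_0.$$
As $\widehat E$ has no $x$-torsion, it follows that $\widehat E=E_0\otimes_AA[[x_1,\dots,x_a]]$.

The module $\widehat E[1/x]$ is projective, and $A\to A[[x_1,\dots,x_a]][1/x]$ is faithfully flat. So $E_0$ is projective. Applying this to each stratum of $D$ shows that $\overline E$ is locally free. $\square$

Now let the pair be defined over a smooth variety $S$. A superscript "nil" will denote the substack where the residues of the underlying $G$-bundle, acting on $V$, are nilpotent on all geometric fibers.

**3.2.2 Corollary.** *The restriction map*
$$\underline{Hom}(Y^{\log}/S_{DR},T)^{\rm nil}\to\underline{Hom}(Y_{DR}/S_{DR},T)$$
*is an equivalence onto the substack where the underlying $G$-bundle is unipotent on all geometric fibers.*

*Proof:* By 3.1.1 and 3.2.1, extension is a well defined tensor functor. It is exact, since Deligne's extension is exact on each geometric fiber. This gives the statement for $BG$. Residues which are nilpotent in $V$ are nilpotent in every representation, so 3.1.1 and 2.1.2 give the statement for $T$. $\square$

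## 4. Logarithmic models

### 4.1 Adapted resolutions

Call a resolution of $X\to S$ *adapted* if every flat $G$-bundle on every closed fiber $X_s$ becomes unipotent on $X_{0,s}$.

**4.1.1 Lemma.** *Let $X\to S$ be a morphism of varieties, with $S$ reduced and nonempty. Suppose that every flat $G$-bundle on every closed fiber is quasi-unipotent. Then $X$ has an adapted resolution over some nonempty smooth affine open subset of $S$.*

*Proof:* Apply 2.2.1(i) over a generic point of $S$. After shrinking $S$, we get a pair $(\overline Y,D)$ over $S$ and a proper surjection $Y\to X$. We may assume that $S$ is smooth and connected. We may also assume that $X^{\rm an}\to S^{\rm an}$ is a locally trivial fibration [V, 5.1].

Fix $s$, and a small loop $\gamma$ around a component of $D_s$. Consider the characteristic polynomial of $\gamma$ acting on $V$. It is an algebraic function on the variety $R_B$ of the relevant component of $X_s$. By 2.4.2 and the hypothesis, its roots are always roots of unity. It therefore takes countably many values, hence finitely many.

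So one integer $N$ kills all exponents along $D_s$, for all flat $G$-bundles coming from $X_s$. By local triviality, the same $N$ works for all $s$.

Apply 2.2.1(ii) with this $N$ over the generic point, complete the result to a resolution, and shrink $S$ again. The residues on $\overline X_0$ are $N$ times integral combinations of commuting residues on $\overline Y$. Their eigenvalues are thus integers. $\square$

### 4.2 The model

**4.2.1 Proposition.** *Suppose that $S$ is smooth affine and that $X\to S$ has an adapted resolution. Then $\underline{Hom}(X_{DR}/S_{DR},T)$ is an open and closed substack of*
$$H={\rm Tot}\ \underline{Hom}(X_\bullet^{\log}/S_{DR},T).$$
*It is geometric and very presentable over $S_{DR}$.*

*Proof:* We may pull back to $S$. By 2.1.1, $H$ is locally geometric and very presentable. It is of finite type over the stack $L$ defined in the same way with $BG$ in place of $T$.

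Let $H^{\rm nil}$ be the substack where the residues on $\overline X_0$ are nilpotent. The residues on $\overline X_q$ are integral combinations of commuting residues pulled back from $\overline X_0$, so they are nilpotent as well.

By adaptedness and 2.4.1, every flat $G$-bundle on a geometric fiber of $X$ is unipotent on each $X_q$. Thus 2.3.1 and 3.2.2 give
$$H^{\rm nil}\cong\underline{Hom}(X_{DR}/S_{DR},T).$$

At any closed point of $H$, the residues along $D_0$ have integer eigenvalues, again by adaptedness. The coefficients of their characteristic polynomials are algebraic functions with countably many values, so they are locally constant on points. Hence $H^{\rm nil}$ is open and closed.

It remains to show that $L^{\rm nil}$ is quasi-compact. Connections on a given torsor form a scheme of finite type, and so do descent data. It therefore suffices to bound the underlying $G$-torsors $P$ on the fibers of $\overline X_0$.

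A logarithmic connection with nilpotent residues has vanishing rational Chern classes [EV, Appendix B]. So $P(V)$ has a fixed Hilbert polynomial on each component. Its saturated invariant subsheaves have nilpotent residues in codimension one, hence degree zero. Thus it is semistable as a logarithmic connection. Semistable logarithmic connections with fixed Hilbert polynomial form a bounded family [S2, §3], [N].

By Chevalley's theorem, $G$ is the stabilizer of a line in some representation $V'$ of $GL(V)$. The torsor $P$ is determined by $P(V)$ together with the corresponding line subbundle of $P(V')$. This line bundle has a logarithmic connection with zero residues, so it has a fixed Hilbert polynomial. These subbundles therefore lie in a Quot scheme of finite type. $\square$

## 5. Irregular singularities

### 5.1 Bundles split at infinity

Let $(\overline Y,D)$ be a pair over $\mathbf C$. For a closed point $p$, let $O_p$ be the completed local ring and put $K_p=O_p(*D)$.

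A flat vector bundle $E$ on $Y$ is *split* if at every $p$ there is a decomposition
$$E\otimes K_p=\bigoplus_\phi R_\phi,\qquad \nabla=\nabla^{\rm reg}+d\phi\ \text{ on }R_\phi. \tag{$*$}$$
Here the $\phi\in K_p$ are distinct modulo $O_p$. The connection $\nabla^{\rm reg}$ is regular, meaning that it is logarithmic on some free $O_p$-lattice. There is then a unique such lattice whose residues have eigenvalues with real part in $[0,1)$, and it is functorial [Ke1, §4.1].

There is no nonzero horizontal map $R_\phi\to R_\psi$ when $\phi-\psi$ has a pole. It follows that split bundles are closed under direct summands. They are also closed under sums, tensor products, duals, and pullback by morphisms of pairs. A split bundle is regular exactly when no $\phi$ has a pole.

**5.1.1 Theorem** (Kedlaya [Ke2, Theorem 8.1.3], Mochizuki [Mo, Chapter 16]). *Let $E$ be a flat vector bundle on the interior of a pair. After a modification of the pair, a decomposition $(*)$ exists at every point once roots of the local equations of $D$ are adjoined.*

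Roots of order $({\rm rk}\,E)!$ suffice, since the Galois group permutes at most ${\rm rk}\,E$ classes $\phi$. By 2.2.1(ii), $E$ therefore becomes split after a morphism of pairs which is proper and surjective on interiors.

### 5.2 A formally constant family

**5.2.1 Proposition.** *Let $G$ be reductive, and let $P$ be a flat $G$-bundle on a variety $X$ which is not regular. Then there is a flat $G$-bundle $P_t$ on $X$ over $\mathbf C[[t]]$ with the following properties:*

*(i) it is isomorphic to the constant family $P$ modulo each $t^k$, compatibly in $k$;*

*(ii) it is not isomorphic to the constant family over $\mathbf C[[t]]$.*

*Proof:* We multiply each $\phi$ by $1+t$.

**Step 1: lattices.** Let $E$ be split on $(\overline Y,D)$. At $p$, let $\Phi$ be the endomorphism equal to $\phi$ on $R_\phi$. Let $\Lambda_p$ be the sum of the distinguished lattices of the $R_\phi$. Put
$$\Lambda_{p,k}=e^{t\Phi}\big(\Lambda_p[t]/t^k\big)\subset (E\otimes K_p)[t]/t^k.$$
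This depends only on the classes of the $\phi$ modulo $O_p$. We claim that these modules are the completions of a vector bundle $\Lambda_k$ on $\overline Y\times{\rm Spec}\,\mathbf C[t]/t^k$ which extends $E[t]/t^k$.

Let $\eta$ be the generic point of a component of $D$. Choose a chart with étale coordinates in which this component is $x=0$. The completed local ring at $\eta$ is $\kappa[[x]]$, where $\kappa$ is the kernel of $\partial/\partial x$. For a closed point $p$ of the component in this chart, completing $K_p$ along $x=0$ gives a field $\kappa'((x))$ with $\kappa\subset\kappa'$.

The Turrittin decomposition of $E$ for $x\,\partial/\partial x$ is unique and commutes with extension of $\kappa$. Over $\kappa'((x))$ it is obtained from $(*)$ by grouping the $\phi$ which have the same polar part in $x$. So it exists over $\overline\kappa((x))$, with no need for roots of $x$.

The recipe above, applied to this decomposition, gives a Galois invariant lattice. It descends to an $\mathcal O_{\overline Y,\eta}$-lattice $\Lambda_{\eta,k}$, which generates the same $\kappa'[[x]]$-lattice as $\Lambda_{p,k}$. Any two charts have a point $p$ of the component in common, so $\Lambda_{\eta,k}$ does not depend on the chart.

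Let $\Lambda_k\subset j_*E[t]/t^k$ be the sheaf of sections lying in every $\Lambda_{\eta,k}$. It is coherent, and its formation commutes with the flat base change to $O_p$. The free module $\Lambda_{p,k}$ is cut out by the same conditions in codimension one. This proves the claim. It also shows that $\Lambda_{k+1}/t^k=\Lambda_k$.

**Step 2: algebraization.** Identify $\Lambda_{p,k}$ with $\Lambda_p[t]/t^k$ by means of $e^{t\Phi}$. The connection becomes
$$\nabla^{\rm reg}+(1+t)\,d\Phi. \tag{$**$}$$
Its poles along $D$ are thus bounded independently of $k$.

A connection with bounded poles is a linear map out of the sheaf of first jets. Grothendieck's existence theorem therefore algebraizes the $\Lambda_k$ together with their connections. Restricting to the interior gives a flat bundle $E_t$ on $Y$ over $\mathbf C[[t]]$, with compatible identifications $E_t/t^k=E[t]/t^k$. The construction is functorial in $E$.

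It also commutes with tensor products and with pullback by morphisms of pairs. To see this, note that the systems $\Lambda_k(E)\otimes\Lambda_k(E')$ and $g^*\Lambda_k(E)$ arise by the recipe of Step 1 from other lattices in $E\otimes E'$ and $g^*E$. At each point, these other lattices and the distinguished ones are direct sums for a common decomposition which diagonalizes $\Phi$.

For two such lattices, an inclusion $\Lambda(-cD)\subset\Lambda'\subset\Lambda(cD)$ gives the same inclusion at every level $k$, with the same $c$. By the existence theorem, the two algebraizations are then isomorphic over the interior, by an isomorphism which is the identity modulo each $t^k$.

A morphism of vector bundles on $Y\times{\rm Spec}\,\mathbf C[[t]]$ is determined by its reductions modulo the $t^k$. All compatibilities among these isomorphisms therefore hold automatically.

**Step 3: descent.** By 5.1.1 and 2.2.1, choose a resolution of $X$ such that $P(V)$ is split on $X_0$. Since $G$ is reductive, every representation is a summand of a sum of tensor products of $V$ and its dual. So every $P(V')$ is split on every $X_q$.

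By Step 2, $V'\mapsto P(V')_t$ is a tensor functor on each $X_q$, compatibly with the simplicial maps. It is exact because ${\rm Rep}(G)$ is semisimple. By 2.3.1 it defines a flat $G$-bundle $P_t$ on $X$ satisfying (i).

**Step 4: the family is not constant.** Since $P$ is irregular, some $\phi$ occurring in $P(V)$ at some $p\in\overline X_0$ has a pole, say along $x=0$. Over $O_p[[t]](*D)$, the bundle $P_t(V)$ is given by $(**)$.

For every $\psi\in K_p$, the function $(1+t)\phi-\psi$ has a pole along $x=0$. Comparing orders in $x$ in the horizontality equation shows that the summand indexed by $\phi$ has no nonzero horizontal map to the constant family. This proves (ii). $\square$

## 6. Exponents

In this section $G$ is reductive, possibly disconnected. Such a group and its representations are defined over $\overline{\mathbf Q}$ [Mar, §3]. Let $X$ be a connected variety with a base point.

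### 6.1 Constancy of local monodromy

**6.1.1 Hypotheses.**

(i) Every flat $G$-bundle on $X$ is regular.

(ii) For any two algebraic families of framed flat $G$-bundles on $X$, over varieties $W$ and $W'$, the pairs $(w,w')$ giving isomorphic framed bundles form a constructible subset of $W\times W'$.

Fix a smooth curve $C\to X$ and a point at infinity of $C$. Let $\gamma\in\pi_1(X^{\rm an})$ come from a small loop around this point.

**6.1.2 Proposition.** *Under 6.1.1, the eigenvalues of $\rho(\gamma)$ on $V$, as $\rho$ runs through $R_B$, form a finite set of algebraic numbers.*

*Proof:*

**Step 1: a partition of $R_B$.** Choose a countable field $k_0$ over which all the data are defined. Each framed flat bundle is defined over a finitely generated $k_0$-algebra. We can arrange that a logarithmic lattice at the chosen point of $C$ is defined over this algebra too, along with the eigenvalues of its residue.

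Hence there are countably many families, over varieties $W_1,W_2,\dots$, which together contain every framed flat bundle. On each $W_m$ the exponents are given by regular functions $a_1,\dots,a_r$.

Remove from $W_m$ the points whose bundle already occurs in an earlier family. By 6.1.1(ii), what remains is constructible, and isomorphism is a constructible equivalence relation on it. The quotient is again a constructible set, by elimination of imaginaries for algebraically closed fields.

Stratifying these quotients, we get countably many smooth connected varieties $U$ whose points, taken together, are in bijection with the isomorphism classes. We can choose the stratification so that each $U$ has a finite étale cover $U'$ lifting to some $W_m$.

By 2.4.2, monodromy gives injective holomorphic maps $\mu:U\to R_B$ whose images partition $R_B$. On $U'$ the eigenvalues of $\gamma$ are the functions $e^{-2\pi ia_l}$.

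**Step 2: a loop.** Suppose that the characteristic polynomial of $\gamma$ is not constant on some irreducible component of $R_B$. Choose a nonempty smooth Zariski open subset $B$ of $R_B^{\rm red}$ inside this component, on which the number of distinct eigenvalues is constant.

On a connected finite étale cover $\widetilde B$, some eigenvalue $\alpha$ is a nonconstant invertible regular function. Restrict $\alpha$ to a curve on which it is not constant. It has a zero or a pole at infinity there. This gives a loop in $\widetilde B$ along which $\alpha$ has nonzero winding number. Let $\ell$ be its image in $B$.

Consider the maps $\mu^{-1}(B)\to B$ with nonempty source. By injectivity, $\dim U\le\dim B$. Those with $\dim U<\dim B$ are countably many and have real codimension at least two. By transversality and Baire's theorem, a small perturbation of $\ell$ misses all of them.

Those with $\dim U=\dim B$ are open embeddings with disjoint images. The perturbed loop is connected, so it lies in one of them. Some iterate of it lifts to a loop in $U'$.

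Along this loop $\alpha=e^{-2\pi ia_l}$ for a single index $l$, because the number of distinct eigenvalues is constant. So $\alpha$ has winding number zero, a contradiction.

The set of eigenvalues is therefore finite. It is stable under ${\rm Aut}(\mathbf C/\overline{\mathbf Q})$, since $R_B$ and $V$ are defined over $\overline{\mathbf Q}$. Hence its elements are algebraic. $\square$

### 6.2 Transcendence

**6.2.1 Corollary.** *Under 6.1.1, every flat $G$-bundle on $X$ is quasi-unipotent.*

*Proof:* Let $a$ be an exponent of a flat $G$-bundle, and let $\sigma\in{\rm Aut}(\mathbf C/\overline{\mathbf Q})$. The hypotheses 6.1.1 are algebraic, so they hold for the conjugate variety $X^\sigma$. The conjugate bundle has exponent $\sigma(a)$. By 6.1.2, $e^{-2\pi i\sigma(a)}$ is algebraic for every $\sigma$.

The orbit of $a$ is thus countable, so $a$ is algebraic. The Gelfond-Schneider theorem says that $e^{-2\pi ia}$ is transcendental when $a$ is algebraic and irrational. Hence $a\in\mathbf Q$. $\square$

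## 7. Geometricity results

### 7.1 The criterion

**7.1.1 Theorem.** *Let $X$ be a variety and $T$ a connected very presentable $n$-stack with $\pi_1(T)=G$. The following are equivalent:*

*(a) $\underline{Hom}(X_{DR},T)$ is locally geometric;*

*(b) it is geometric and very presentable;*

*(c) every flat $G$-bundle on $X$ is quasi-unipotent.*

*Proof:* Clearly (b) implies (a). That (c) implies (b) is 4.1.1 and 4.2.1, with $S$ a point.

Assume (a), and put $M=\underline{Hom}(X_{DR},T)$. Let $L\subset G$ be a Levi subgroup. The obstructions to lifting $BL\to BG$ to $T$ lie in the groups $H^{i+1}(BL,\pi_i(T))$, which vanish because $L$ is reductive. So we have maps
$$BL\xrightarrow{\ s\ }T\xrightarrow{\ r\ }BL$$
whose composite is the identity.

The representation $V$ has a filtration whose graded pieces factor through the quotient $L$ of $G$. It therefore suffices to prove that all flat $L$-bundles are quasi-unipotent. We check 6.1.1 for $L$ on each connected component of $X$, extending bundles trivially to the other components.

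For (i), suppose that $P$ is irregular, and let $P_t$ be as in 5.2.1. The stack of isomorphisms between $sP_t$ and $sP$ in $M$ is geometric over $\mathbf C[[t]]$. It has a compatible system of sections modulo the $t^k$. Such a system lifts to a smooth affine chart, and so gives a section over $\mathbf C[[t]]$. Applying $r$ yields $P_t\cong P$, a contradiction.

For (ii), take framed families over $W$ and $W'$ and map them to $M$ by $s$. The stack $W\times_MW'$ is geometric. Applying $r$ and evaluating at the base point gives a map $W\times_MW'\to L$.

The fiber of this map over the identity is of finite type, so its image in $W\times W'$ is constructible. Since $rs$ is the identity, this image consists exactly of the pairs of isomorphic framed bundles.

Now 6.2.1 gives (c). $\square$

### 7.2 Examples

**7.2.1 Corollary.** *Let $\overline X$ be a proper variety. Let $B\subset\overline X$ be a closed subset, possibly empty, of codimension at least two in each irreducible component. Put $X=\overline X-B$. Then $\underline{Hom}(X_{DR},T)$ is geometric and very presentable for every connected very presentable $T$.*

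*Proof:* We check (c). After a finite surjection we may assume that $\overline X$ is normal and irreducible.

By Deligne's criterion, a connection on a smooth variety is regular as soon as it is regular along the divisors at infinity of one normal compactification [D1], [A]. For the smooth locus of $X$ there are no such divisors in $\overline X$. So every flat bundle on $X$ is regular on a resolution of singularities, and hence on $X$.

Rationality of the exponents goes back to Kashiwara [Ka]. Here is a proof. Take a curve in $X$ tending to a point $z\in B$. Cutting an affine neighborhood of $z$ by general hypersurfaces containing the curve, we get a surface which contains the curve and meets $B$ in a finite set.

Resolve this surface so that the fiber over $z$ is a strict normal crossings divisor $\sum D_i$. Its intersection form is negative definite. Choose a locally free logarithmic extension of the bundle. It suffices to show that its residues have rational eigenvalues.

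Let $F$ be the generalized eigenbundle of ${\rm Res}_i$ on $D_i$ for an eigenvalue $a$, and let $m$ be its rank. The residue formula reads
$$-\deg F=ma\,D_i^2+\sum_{j\ne i}\ \sum_{p\in D_i\cap D_j}{\rm tr}({\rm Res}_j\mid F_p).$$

Let $\lambda:\mathbf C\to\mathbf R$ be a $\mathbf Q$-linear map which vanishes on $\mathbf Q$. Let $b_i$ be the largest value of $\lambda$ on the eigenvalues of ${\rm Res}_i$. Apply $\lambda$ to the formula, choosing $a$ with $\lambda(a)=b_i$. We get
$$\Big(\sum_j b_jD_j\Big)\cdot D_i\ge0\quad\text{for all }i.$$
Negative definiteness forces $b_j\le0$ for all $j$. The same holds for $-\lambda$. So every such $\lambda$ vanishes on all the eigenvalues, and they are rational. $\square$

**7.2.2 Corollary.** *If $G^0$ is unipotent, then $\underline{Hom}(X_{DR},T)$ is geometric and very presentable for every variety $X$. If $G^0$ is not unipotent and $X$ carries a regular function with infinitely many values, then $\underline{Hom}(X_{DR},T)$ is not locally geometric.*

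*Proof:* In the first case, $P(V)$ becomes an iterated extension of trivial connections on a finite étale cover. In the second case, $G$ contains $\mathbf G_m$. For a function $f$ as in the statement, the connection $d+df$ induces an irregular flat $G$-bundle. $\square$

### 7.3 Families and other formal categories

**7.3.1 Theorem.** *Let $X\to S$ be a morphism of varieties, and let $T$ be connected very presentable. The following are equivalent:*

*(a) every flat $G$-bundle on every closed fiber is quasi-unipotent;*

*(b) $S$ has a finite stratification by smooth subvarieties $S'$ such that*
$$\underline{Hom}\big((X\times_SS')_{DR}/S'_{DR},T\big)\to S'_{DR}$$
*is geometric and very presentable.*

*When they hold, the stratification can be chosen with the following further property. Let $\mathcal G\to\mathcal E$ be any projective morphism of smooth type between formal categories of smooth type. Let $\mathcal G\to S'_{DR}$ be any morphism of formal categories, and put $\mathcal F=X_{DR}\times_{S_{DR}}\mathcal G$. Then $\underline{Hom}(\mathcal F/\mathcal E,T)\to\mathcal E$ is locally geometric and very presentable.*

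The descent to $S'_{DR}$ in (b) is the Gauss-Manin connection. When $X$ and $S$ are points, the last assertion is the statement of 2.1.1.

*Proof:* That (b) implies (a) follows from 7.1.1, applied to each fiber. Assume (a). By 4.1.1 and noetherian induction, there is a stratification with an adapted resolution over each stratum. Then 4.2.1 gives (b).

For the last assertion, let $H\to S'_{DR}$ be as in 4.2.1. The stack of sections of $H$ over $\mathcal G$, relative to $\mathcal E$, is
$${\rm Tot}\ \underline{Hom}\big(X_\bullet^{\log}\times_{S'_{DR}}\mathcal G\,/\,\mathcal E,\ T\big).$$
Each $X_q^{\log}\times_{S'_{DR}}\mathcal G$ is projective of smooth type over $\mathcal G$ by [S1, 8.6.1], and hence over $\mathcal E$. By 2.1.1, this finite limit is locally geometric and very presentable.

By 4.2.1, $\underline{Hom}(\mathcal F/\mathcal E,T)$ is the substack of those sections which land in the open substack $H^{\rm nil}$. This is an open condition, because the object scheme of $\mathcal G$ is proper over that of $\mathcal E$. $\square$

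### 7.4 The Dolbeault case

For the Dolbeault and Hodge formal categories of [S1, §9], projectivity cannot be weakened.

**7.4.1 Proposition.** *Let $X$ be smooth and quasi-projective. Suppose that $\underline{Hom}(X_{Dol},T)$ is locally geometric for every connected very presentable $T$. Then $X$ is projective. The same holds with $\underline{Hom}(X_{Hod}/\mathbf A^1,T)$ in its place.*

*Proof:* The second statement follows from the first by taking the fiber over $0$.

Fix $i$ and $m$. Let $T$ be the quotient of $K(\mathbf G_a,i+2)$ by $\mathbf G_m$ acting with weight $m$. The bundle $\mathcal O_X(1)$, with zero Higgs field, defines a point of $\underline{Hom}(X_{Dol},T)$. The group $\pi_2$ at this point is $H^i(X_{Dol},\mathcal O(m))$, which must therefore be finite dimensional. It contains $H^i(X,\mathcal O(m))$ as a direct summand.

Every coherent sheaf on $X$ has a left resolution by finite sums of the $\mathcal O(m)$, and $X$ has finite cohomological dimension. So all coherent cohomology groups of $X$ are finite dimensional. In particular $X$ contains no closed affine curve, and hence it is proper. $\square$
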